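\documentclass[11pt, letterpaper, oneside]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ep}[thm]{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fd}{\mathfrak d}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\un}{\underline}
\newcommand{\tGamma}{\tilde{\Gamma}}
\newcommand{\CE}{C^{\infty}_E(M)}
\newcommand{\CF}{C^{\infty}_F(M)}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}

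\begin{document}

\title{A pointwise approach to Poisson reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Cattaneo--Zambon theorem on Poisson reduction by distributions through a short computation of the Jacobiator at a single point. The computation shows that three hypotheses of the theorem can be dropped. We also give a short proof of their theorem on Lie 2-group actions.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A submanifold $C$ of a Poisson manifold $M$ and a subbundle $E\subset TM|_C$ suggest a bracket on the quotient $\un{C}=C/(E\cap TC)$: extend two functions so that their differentials annihilate $E$, take their bracket in $M$, and restrict to $C$. This construction is due to Marsden and Ratiu \cite{MR}. It is easy to say when it is well defined. The difficulty lies in the Jacobi identity, since the differential of the bracket of two such extensions need not annihilate $E$.

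Falceto and Zambon \cite{FZ} obtained the Jacobi identity with the help of an auxiliary foliation of $M$. The main theorem of Cattaneo and Zambon \cite{CZ} needs only an integrable distribution $D$ on a submanifold $A\supset C$. It comes in a graded form \cite[Thm.~6.5]{CZ}, a general classical form \cite[Thm.~6.7]{CZ} and a special case suited to applications \cite[Thm.~6.10]{CZ}, and is proved by reduction in stages in $T^*[1]M$. For the special case there is also a short algebraic proof, in the appendix of \cite{CZnote}.

Both the argument of \cite{FZ} and that of \cite{CZ} rest on extensions of functions that are constant along the leaves of the auxiliary foliation. Such extensions have to be constructed, and this is the reason for the compatibility hypotheses in those papers. Our observation is that any extensions will do. The error terms that special extensions are designed to remove cancel in the cyclic sum, up to commutators of vector fields. The resulting proof takes place at one point of $C$ and uses only the Leibniz rule. It needs no foliated charts, intermediate quotients or graded geometry, and it gives all three forms of the theorem under weaker assumptions.

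The other principal result of \cite{CZ} is that suitable infinitesimal symmetries of $M$ integrate to a strict action of a Lie 2-group on its symplectic groupoid \cite[Thm.~14.1]{CZ}. We deduce it from the fact that equivariance under a connected group can be tested on infinitesimal generators.\\

\noindent\textbf{Plan of the paper.} \textbf{Part 1} treats reduction by distributions. Section \ref{sec:idea} fixes the set-up and isolates the one identity on which everything depends. Section \ref{sec:jac} computes the Jacobiator. Section \ref{sec:red} derives the reduction theorem (Thm.~\ref{main}) and from it the classical statements of \cite{CZ} (Cor.~\ref{classical}). Section \ref{sec:graded} gives the graded statement, and Section \ref{sec:ex} an example. \textbf{Part 2} is independent of Part 1. Section \ref{sec:setup2} describes the action on the symplectic groupoid, and Section \ref{sec:strict} shows that it is strict (Thm.~\ref{twogroup}).\\

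\noindent\textbf{Notation.} Throughout, $(M,\pi)$ is a Poisson manifold, $\{f,g\}=\pi(df,dg)$, and $X_f=\sharp df=\{f,\cdot\}$. Submanifolds are embedded, and we take them to be closed, as one may after shrinking $M$. For a subbundle $E\subset TM|_C$ we write $E^{\circ}\subset T^*M|_C$ for its annihilator, $\CE$ for the functions whose differential lies in $E^{\circ}$ along $C$, and $\tGamma(E)$ for the vector fields with values in $E$ along $C$. Vector fields need only be defined near the point under discussion. The symbol $\cyc$ denotes the sum over the cyclic permutations of $f,g,h$.

\part{Reduction by distributions}

\section{The main idea}\label{sec:idea}

Let $C\subset M$ be a submanifold and $E\subset TM|_C$ a subbundle. As in \cite{CZ}, we assume that $F:=E\cap TC$ is involutive of constant rank, and that its leaf space $\un{C}$ is a manifold for which $C\to\un{C}$ is a submersion. We identify functions on $\un{C}$ with $F$-invariant functions on $C$.

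Every such function extends to an element of $\CE$; this is standard \cite[Lemma 2.1]{FZ}. Indeed, choose a complement of $TC$ in $TM|_C$ which contains a complement of $F$ in $E$. Pull the function back to a tubular neighborhood whose fibers are tangent to this complement, and multiply by a cutoff function equal to $1$ near $C$.

\begin{defi}
The triple $(M,C,E)$ is \emph{reducible} if $\un{C}$ has a Poisson structure such that
\begin{equation}\label{bracket}
\{f|_C,g|_C\}_{\un{C}}=\{f,g\}|_C\qquad\text{for all }f,g\in\CE.
\end{equation}
\end{defi}

The hamiltonian vector field of $f\in \CE$ is usually not tangent to $C$. We make it tangent, at one point only, by subtracting a vector field with values in $E$.

\begin{defi}
A \emph{corrector} of $f\in\CE$ at $p\in C$ is a vector field $Y_f\in\tGamma(E)$ such that $(X_f-Y_f)_p\in T_pC$.
\end{defi}

A vector tangent to $C$ annihilates the functions that vanish on $C$. Hence
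\begin{equation}\label{key}
\boxed{\{f,k\}=Y_fk\ \text{ at }p,\qquad\text{whenever $k$ vanishes on $C$ near $p$.}}
\end{equation}
The whole proof consists of applying \eqref{key} to suitable functions $k$. The basic supply of these is the following: if $Y\in\tGamma(E)$ and $g\in\CE$, then $Yg$ vanishes on $C$.

\section{The Jacobiator}\label{sec:jac}

In this Section we fix $p\in C$ and functions $f,g,h\in\CE$ with correctors $Y_f,Y_g,Y_h$ at $p$. The assumptions on $F$ play no role here.

\begin{lemma}\label{leibniz}
For every $Y\in\tGamma(E)$ we have, at $p$,
\begin{equation}\label{Ygh}
Y\{g,h\}=(\cL_Y\pi)(dg,dh)+Y_gYh-Y_hYg.
\end{equation}
\end{lemma}
\begin{proof}
The Leibniz rule gives $Y\{g,h\}=(\cL_Y\pi)(dg,dh)+\{g,Yh\}-\{h,Yg\}$. Apply \eqref{key} to $k=Yh$ and to $k=Yg$.
\end{proof}

\begin{prop}\label{jacobiator}
Suppose that $\{g,h\}'$, $\{h,f\}'$, $\{f,g\}'$ are elements of $\CE$ which agree on $C$ with $\{g,h\}$, $\{h,f\}$, $\{f,g\}$ respectively. Then, at $p$,
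\begin{equation}\label{jac}
\cyc\{f,\{g,h\}'\}=\cyc\Big(dh\big([Y_f,Y_g]\big)-(\cL_{Y_f}\pi)(dg,dh)\Big).
\end{equation}
\end{prop}
\begin{proof}
Apply \eqref{key} to $k=\{g,h\}'-\{g,h\}$, use that $Y_f\{g,h\}'$ vanishes on $C$, and then apply \eqref{Ygh}. At $p$ this yields
\begin{align*}
\{f,\{g,h\}'\}&=\{f,\{g,h\}\}-Y_f\{g,h\}\\
&=\{f,\{g,h\}\}-(\cL_{Y_f}\pi)(dg,dh)+Y_hY_fg-Y_gY_fh.
\end{align*}
Take the cyclic sum. The first term drops out by the Jacobi identity on $M$. Since $\cyc Y_hY_fg=\cyc Y_fY_gh$, the last two terms give $\cyc[Y_f,Y_g]h$.
\end{proof}

\section{The reduction theorem}\label{sec:red}

We now ask for a supply of correctors on which the right-hand side of \eqref{jac} vanishes term by term. For a space $\fd$ of vector fields, put $\fd_p:=\{Y_p:Y\in\fd\}$.

\begin{thm}\label{main}
Suppose that for each $p\in C$ there is a real vector space $\fd\subset\tGamma(E)$ of vector fields defined near $p$ such that
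\begin{itemize}
\item[(a)] $[Y,Y']_p\in E_p$ for all $Y,Y'\in\fd$,
\item[(b)] $(\cL_Y\pi)_p\in E_p\wedge T_pM$ for all $Y\in\fd$,
\item[(c)] $\sharp E_p^{\circ}\subset T_pC+\fd_p$.
\end{itemize}
Suppose also that
\begin{equation}\label{descent}
\{\CE,\CE\}\subset\CF.
\end{equation}
Then $(M,C,E)$ is reducible. Moreover, \eqref{descent} follows from \textup{(a)--(c)} if $F_p\subset\fd_p$ for every $p$.
\end{thm}
\begin{proof}
Fix $p\in C$. By (c), every element of $\CE$ has a corrector at $p$ which lies in $\fd$, and we use only such correctors.

If $k\in\CE$ vanishes on $C$, then $\{f,k\}=Y_fk=0$ at $p$ for all $f\in \CE$, by \eqref{key}. So the right-hand side of \eqref{bracket} depends only on $f|_C$ and $g|_C$. It is $F$-invariant by \eqref{descent}. Thus \eqref{bracket} defines a bracket on $C^{\infty}(\un{C})$, which inherits skew-symmetry and the Leibniz rule from $M$. Its Jacobiator is the left-hand side of \eqref{jac}. The right-hand side vanishes by (a) and (b), because $df_p,dg_p,dh_p\in E_p^{\circ}$. This proves reducibility.

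For the last claim, let $g,h\in\CE$ and write a given vector of $F_p$ as $Y_p$ with $Y\in\fd$. Since $Y_p$ is tangent to $C$ and $Y_gh$ vanishes on $C$, we have $YY_gh=0$ at $p$. Hence $Y_gYh=[Y_g,Y]h=0$ at $p$, by (a). Likewise $Y_hYg=0$ at $p$. Now \eqref{Ygh} and (b) give $Y\{g,h\}=0$ at $p$.
\end{proof}

The following statement contains both classical forms of the theorem of Cattaneo and Zambon.

\begin{cor}\label{classical}
Let $A\supset C$ be a submanifold of $M$ and $D$ an integrable distribution on $A$ such that
\[
D|_C\subset E\qquad\text{and}\qquad \sharp E^{\circ}\subset TC+D|_C.
\]
Suppose that near each point of $C$ some frame of $D|_C$ extends to vector fields $Z_i\in\tGamma(D)$ with
\[
(\cL_{Z_i}\pi)|_C\subset E\wedge TM|_C.
\]
If \eqref{descent} holds, or if $F\subset D|_C$, then $(M,C,E)$ is reducible. In particular $\un{C}$ is a Poisson manifold.
\end{cor}
\begin{proof}
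Let $\fd$ be the real span of the $Z_i$, so that $\fd_p=D_p$. Then (b) and (c) hold by assumption. The $Z_i$ are tangent to $A$, so $[Z_i,Z_j]|_A=[Z_i|_A,Z_j|_A]$ is a section of $D$, which gives (a). Apply Thm.~\ref{main}.
\end{proof}

\begin{remark}\label{dropped}
Theorem 6.7 of \cite{CZ} is the first alternative of Cor.~\ref{classical}, with three further hypotheses:
\begin{itemize}
\item[--] $D|_C\cap TC$ has constant rank,
\item[--] $E\cap TA|_C$ has constant rank,
\item[--] $E\cap TA|_C$ is preserved by the flows of the sections of $D$ that are tangent to $C$.
\end{itemize}
Theorem 6.10 of \cite{CZ} is the second alternative, with the further hypothesis $TA|_C=TC+D|_C$. None of these four hypotheses is needed. Taking $\fd=0$ in Thm.~\ref{main} gives the version of the Marsden--Ratiu theorem in \cite[Prop.~4.1]{FZ}.
\end{remark}

We end this Section by relating the proof to earlier ones. The Leibniz formula for $Y\{g,h\}$, and the comparison of $\{g,h\}'$ with $\{g,h\}$, are used in both \cite{FZ} and \cite{CZ}. The closest argument is that of \cite[Thm.~3.1 and Prop.~4.2]{FZ}. It requires $F\subset D|_C$ and extensions that are constant along $D$; for these, the terms $Y_gYh$ and $Y_hYg$ in \eqref{Ygh} vanish separately. In the general case, \cite[Lemma 6.3]{CZ} constructs such extensions, for multivector fields as well as functions, under the three hypotheses listed above. What we add is \eqref{Ygh} for arbitrary extensions and the cancellation in Prop.~\ref{jacobiator}, which together make these constructions unnecessary.

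Subtracting a vector in $E$ from a hamiltonian vector is an old device. It underlies the deformed bivector fields of \cite{MB} and the stretched Dirac structures of \cite{CFZ}. For a recent Dirac-geometric account of Marsden--Ratiu reduction see \cite{AAFM}.

\section{The graded formulation}\label{sec:graded}

In this Section we check that Prop.~\ref{jacobiator} also yields the graded form of the theorem. We begin by recalling the terms in which it is stated.

The functions on $T^*[1]M$ are the multivector fields on $M$, with the Schouten bracket $[\cdot,\cdot]$. The graded submanifold $\cC=E^{\circ}[1]$ is given by the ideal $\cI_{\cC}$ generated by $\tGamma(E)$ and the functions vanishing on $C$. Its elements are the multivector fields that vanish on $E^{\circ}$ at the points of $C$. Let $\cN:=\{P:[P,\cI_{\cC}]\subset\cI_{\cC}\}$ be its normalizer. The quotient $\un{\cC}$ is defined by the graded Poisson algebra $\cN/(\cN\cap\cI_{\cC})$. It is \emph{smooth} if it is a symplectic N-manifold of degree $1$, that is, if this algebra is the algebra of multivector fields on some manifold.

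A second graded submanifold $\cA=D^{\circ}[1]$, given by a subbundle $D\subset TM|_A$, contains $\cC$ if $\cI_{\cA}\subset\cI_{\cC}$. It is coisotropic if $[\cI_{\cA},\cI_{\cA}]\subset\cI_{\cA}$.

\begin{cor}\label{graded}
Let $\un{\cC}$ be smooth and let $\cA\supset\cC$ be coisotropic. Assume that
\begin{itemize}
\item[(i)] $\pi\in\cN+\cI_{\cC}$,
\item[(ii)] $[\pi,\cI_{\cA}]\subset\cI_{\cC}$,
\item[(iii)] $[\pi,k]\in\cI_{\cC}$ for every $k\in\cI_{\cC}$ of degree $0$ with $[k,\cI_{\cA}]\subset\cI_{\cC}$.
\end{itemize}
Then $\pi$ descends to a self-commuting function on $\un{\cC}$.
\end{cor}

This is \cite[Thm.~6.5]{CZ}, again without the three hypotheses of Remark \ref{dropped}.

\begin{proof}
By (i) there is $\hat{\pi}\in\cN$ of degree $2$ with $\pi-\hat{\pi}\in\cI_{\cC}$, and its class is the function to which $\pi$ descends. The degree $0$ part of $\cN$ is $\CE$. For $g,h\in\CE$, the function $\{g,h\}':=\hat{\pi}(dg,dh)=\pm[[\hat{\pi},g],h]$ lies in $\cN$, hence in $\CE$, and it agrees with $\{g,h\}$ on $C$. A bivector field commutes with itself exactly when its bracket satisfies the Jacobi identity. So we must show that the left-hand side of \eqref{jac} vanishes on $C$. By continuity it suffices to do so at a point $p$ of the dense open set where $TC+D|_C$ has locally constant rank.

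Take $\fd=\tGamma(D)$, the degree $1$ part of $\cI_{\cA}$. Condition (a) of Thm.~\ref{main} holds because $[\cI_{\cA},\cI_{\cA}]\subset\cI_{\cA}\subset\cI_{\cC}$, and (b) holds by (ii).

To check (c), let $\eta\in(T_pC+D_p)^{\circ}$. Extend $\eta$ to a section of $(TC+D|_C)^{\circ}$ supported near $p$. Being conormal to $C$, this section equals $dk|_C$ for a function $k$ vanishing on $C$. The bracket with $k$ sends the generators of $\cI_{\cA}$ into $\cI_{\cC}$, hence all of $\cI_{\cA}$, since $\cI_{\cA}\subset\cI_{\cC}$. So (iii) gives $\sharp\eta\in E_p$. By skew-symmetry of $\pi$, the inclusion $\sharp(T_pC+D_p)^{\circ}\subset E_p$ is equivalent to (c).

Thus $f,g,h$ have correctors in $\fd$, and the right-hand side of \eqref{jac} vanishes at $p$ by (a) and (b).
\end{proof}

\section{An example}\label{sec:ex}

Formula \eqref{jac} is an equality, so it also detects the failure of reducibility. We illustrate this on \cite[Ex.~4.4]{FZ}.

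\begin{ep}
On $\RR^4$ take $\pi=\partial_1\wedge\partial_2+\partial_3\wedge\partial_4$ and $C=\{x_4=0\}$. Let $E$ be spanned along $C$ by $Y=\partial_4+\alpha\,\partial_1$, where $\alpha=\alpha(x_1,x_2,x_3)$. Then $F=0$, and the coordinates of $\un{C}=C$ extend to the elements $f=x_1-\alpha x_4$, $g=x_2$, $h=x_3$ of $\CE$. Along $C$ we have
\[
X_f=\partial_2+\alpha\,\partial_3,\qquad X_g=-\partial_1,\qquad X_h=Y-\alpha\,\partial_1,
\]
so $Y_f=Y_g=0$ and $Y_h=Y$ are correctors at every point. Since
\[
\cL_Y\pi=-(\partial_1\alpha)\,\partial_1\wedge\partial_2-(\partial_3\alpha)\,\partial_1\wedge\partial_4,
\]
the Jacobiator \eqref{jac} equals $-(\cL_Y\pi)(df,dg)=\partial_1\alpha$. The triple is therefore reducible exactly when $\alpha$ does not depend on $x_1$, as found in \cite{FZ}.
\end{ep}

\part{Lie 2-group actions}

\section{The action on the symplectic groupoid}\label{sec:setup2}

In this Section we recall the objects that enter \cite[Thm.~14.1]{CZ}.

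Let $M$ be integrable, with source-simply connected symplectic groupoid $\Gamma$, not necessarily Hausdorff. The product $x\circ y$ is defined on the set $\Gamma^{(2)}$ of pairs with $\bs(x)=\bt(y)$. The source $\bs$ is a Poisson map and the target $\bt$ is anti-Poisson. Denote by $\Lambda\subset\Gamma\times\Gamma\times\bar{\Gamma}$ the graph of the product, which is lagrangian. A vector field $V$ on $\Gamma$ is multiplicative, right-invariant or left-invariant if, respectively, $(V,V,V)$, $(V,0,V)$ or $(0,V,V)$ is tangent to $\Lambda$. We use two standard facts.
\begin{itemize}
\item[--] For $f,u\in C^{\infty}(M)$, the vector field $X_{\bt^*f}$ is right-invariant, $X_{\bs^*f}$ is left-invariant, and $\{\bs^*f,\bt^*u\}=0$ \cite{CDW}.
\item[--] A Poisson vector field $Z$ on $M$ has a unique multiplicative lift $\widehat{Z}$ which is $\bs$- and $\bt$-related to $Z$ and satisfies $[\widehat{Z},X_{\bt^*u}]=X_{\bt^*(Zu)}$ for all $u$. The map $Z\mapsto\widehat{Z}$ is a Lie algebra morphism. This is the correspondence of \cite{MX} between multiplicative vector fields and Lie algebroid derivations, applied to $\cL_Z$ on $T^*M$.
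\end{itemize}
They imply the well-known formula (see \cite[Thm.~3.3]{FOR})
\begin{equation}\label{lift}
\widehat{X_f}=X_{\bs^*f}-X_{\bt^*f}.
\end{equation}
Indeed, the right-hand side is $\bs$- and $\bt$-related to $X_f$, and its bracket with $X_{\bt^*u}$ is $X_{\bt^*\{f,u\}}$. It is multiplicative because $\mu=\bs^*f-\bt^*f$ satisfies $\mu(x)+\mu(y)-\mu(z)=0$ on the lagrangian submanifold $\Lambda$.

Now let $\delta\colon\h\to\g$ be a crossed module of Lie algebras, with action written $v\cdot w$. The infinitesimal data are a Lie algebra morphism $v\mapsto Z_v$ from $\g$ to the Poisson vector fields on $M$, and a linear map $w\mapsto f_w$ from $\h$ to $C^{\infty}(M)$, such that
\[
Z_vf_w=f_{v\cdot w},\qquad Z_{\delta w}=X_{f_w}.
\]
(In \cite{CZ} these are denoted $J_1^*v$ and $J_0^*w$.) Then $\{f_w,f_{w'}\}=f_{\delta w\cdot w'}=f_{[w,w']}$, so by the facts above
\[
\phi(w,v):=-X_{\bt^*f_w}+\widehat{Z_v}
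\]
defines a Lie algebra morphism from $\h\rtimes\g$ to the vector fields on $\Gamma$.

Let $\partial\colon H\to G$ be the integrating crossed module, with $H$ and $G$ connected and simply connected, and put $K:=H\rtimes G$. As in \cite{CZ}, we assume that $\phi$ and $Z$ integrate to left actions of $K$ on $\Gamma$ and of $G$ on $M$, with generators $-\phi(w,v)$ and $-Z_v$. The Lie 2-group of the crossed module is the groupoid $K\rightrightarrows G$ with
\[
\bs(h,g)=g,\qquad\bt(h,g)=\partial(h)g,\qquad(h_1,g_1)\circ(h_2,g_2)=(h_1h_2,g_2).
\]
These three maps are group homomorphisms. The last is defined on the closed subgroup $K^{(2)}\subset K\times K$ of composable pairs, which is diffeomorphic to $H\times H\times G$ and hence connected.

\section{Strictness of the action}\label{sec:strict}

We shall apply the following elementary fact to the source, the target and the product of $\Gamma$.

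\begin{lemma}\label{equiv}
Let a connected Lie group $L$ act on manifolds $P$ and $Q$, not necessarily Hausdorff. Suppose that a smooth map $u\colon P\to Q$ relates the generators $\xi_P$ and $\xi_Q$ for all $\xi$ in a set spanning the Lie algebra of $L$. Then $u$ is equivariant.
\end{lemma}
\begin{proof}
Fix $x\in P$ and consider the map $L\to Q$, $l\mapsto l^{-1}u(lx)$. Its derivative along $\tau\mapsto\exp(\tau\xi)l$ at $\tau=0$ is $(l^{-1})_*\big(u_*(\xi_P)_{lx}-(\xi_Q)_{u(lx)}\big)=0$. So the map has zero differential, and is constant.
\end{proof}

\begin{thm}\label{twogroup}
The actions of $K$ on $\Gamma$ and of $G$ on $M$ form a strict action of the Lie 2-group $K\rightrightarrows G$ on $\Gamma\rightrightarrows M$. That is, $K\times\Gamma\to\Gamma$ is a groupoid morphism over $G\times M\to M$:
\begin{gather}
\bs(kx)=\bs(k)\bs(x),\qquad\bt(kx)=\bt(k)\bt(x),\label{st}\\
(k_1x)\circ(k_2y)=(k_1\circ k_2)(x\circ y)\label{mult}
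\end{gather}
for all $(k,x)\in K\times\Gamma$, $(k_1,k_2)\in K^{(2)}$ and $(x,y)\in\Gamma^{(2)}$.
\end{thm}
\begin{proof}
The vector field $\phi(w,v)$ is $\bs$-related to $Z_v$ and $\bt$-related to $X_{f_w}+Z_v=Z_{\delta w+v}$. The differentials of $\bs,\bt\colon K\to G$ send $(w,v)$ to $v$ and to $\delta w+v$. So Lemma \ref{equiv} gives \eqref{st}.

By \eqref{st}, the group $K^{(2)}$ acts on $\Gamma^{(2)}$ componentwise. It also acts on $\Gamma$ through $\circ\colon K^{(2)}\to K$, and \eqref{mult} says that the product $\Gamma^{(2)}\to\Gamma$ is equivariant. The Lie algebra of $K^{(2)}$ consists of the pairs $\big((w_1,\delta w_2+v),(w_2,v)\big)$, and the differential of $\circ$ sends such a pair to $(w_1+w_2,v)$. It is therefore spanned by the pairs $(\xi_1,\xi_2)$ in the table below, whose images are the elements $\xi_3$. The last entry of the table is computed from \eqref{lift}.
\[
\renewcommand{\arraystretch}{1.35}
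\begin{array}{c|c|c|l}
\xi_1&\xi_2&\xi_3&\phi(\xi_3)\\ \hline
(0,v)&(0,v)&(0,v)&\widehat{Z_v},\ \text{multiplicative}\\
(w,0)&0&(w,0)&-X_{\bt^*f_w},\ \text{right-invariant}\\
0&(w,-\delta w)&(w,-\delta w)&-X_{\bs^*f_w},\ \text{left-invariant}
\end{array}
\]
In each row $(\phi(\xi_1),\phi(\xi_2),\phi(\xi_3))$ is tangent to $\Lambda$. In other words, the product relates $(\phi(\xi_1),\phi(\xi_2))$ to $\phi(\xi_3)$. Lemma \ref{equiv} gives \eqref{mult}.
\end{proof}

\begin{remark}
Thm.~\ref{twogroup} is \cite[Thm.~14.1]{CZ}, without the assumption that $G$ acts freely on $M$. The three families of vector fields in the table already occur in \cite[Section 11]{CZ}, where their flows are treated separately and then recombined by computing in $H\rtimes G$. Regarding them as generators of the single connected group $K^{(2)}$ removes that computation. Zambon and Zhu \cite{ZZ} extended the theorem to all integrable Lie algebroids, by integrating a double Lie algebroid to a double Lie groupoid.
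\end{remark}

\end{document}
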